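\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remarks}[Lemma]{Remarks}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Assumption}[Lemma]{Assumption}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\KC}{K_{\CC}}
\newcommand{\KCS}{K_{\CC}^*}
\newcommand{\calE}{{\cal E}}
\newcommand{\calM}{{\cal M}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calL}{{\cal L}}
\newcommand{\etasp}{\eta_{\rm sp}}
\newcommand{\dual}[1]{\langle #1\rangle}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\capa}{{\rm cap}}
\newcommand{\diam}{{\rm diam\,}}
\newcommand{\Area}{{\rm Area\,}}
\newcommand{\Halmos}{\hfill$\Box$\medskip}

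\begin{document}
\title{Complexified cones.\\ Capacity and the optimal spectral gap factor.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubois and Rugh \cite{DR10} proved that an operator which contracts a
complexified cone, with a parameter $\theta<1$ read off from 2 by 2
matrices, has spectral ratio at most $\tanh(9\delta/4)$, where
$\delta=\log\frac{1+\theta}{1-\theta}$. They left open whether the factor 9
is optimal. We show that the optimal factor is 4. We also find the order of
the smallest possible gap as $\theta\to1$. Their estimate gives
$(1-\theta)^{9/2}$. The true order is $1-\theta$ for general cones and
$(1-\theta)^{1/2}$ for matrices with the standard cone.
\end{abstract}

\section{Introduction}

A bounded operator $A$ on a complex Banach space has a spectral gap if there
are $\lambda\neq0$ and a rank one projection $P$ with $AP=PA=\lambda P$ for
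which the ratio $\etasp(A)=r_{\rm sp}(A-\lambda P)/|\lambda|$ is less than one.
For a positive matrix whose image has Hilbert diameter $\delta$, the theorems
of Birkhoff \cite{Bir57} and Hopf \cite{Hop63} give the sharp bound
$\etasp\leq\tanh(\delta/4)$.

Rugh \cite{Rugh10} extended the cone method to complex operators, and Dubois
\cite{Dub09} made it explicit for matrices by means of a new projective metric.
Dubois and Rugh \cite{DR10} then treated complexified cones in Banach spaces
and obtained $\etasp\leq\tanh(9\delta/4)$. In \cite[Remarks 2.12]{DR10} they
raise the question of the best factor and state, without proof, that it is
at least 3. The contraction principle has since been applied to other cones,
for instance those of Lee--Yang theory \cite{Wei26,Hof26}, but we know of no
improvement of the factor 9.

We prove that the best factor is 4. Like Dubois, we attach to two vectors an
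`exceptional set' in the plane, which is a union of disks. Two of its points
are joined by a chain of three disks, and this fact, used twice, produces the
factor 9. We measure the set by its capacity instead, and each 3 becomes a 2.
One 2 comes from comparing a holomorphic family of vectors with its complex
conjugate. The other comes from a bound of $4\pi$ on the total curvature of
the arcs which make up the outer boundary of the set. A four dimensional
example shows that 4 cannot be lowered.

Measuring the same sets by mean width and by area, we then determine the
order of the gap when the contraction is weak. From \cite{DR10} we use the
existence of the gap and a few lemmas, which are recalled where needed.

\section{Assumptions and results}

Let $X$ be a complexification of a real Banach space $X_\RR$, with conjugation
$x\mapsto\bar x$. Let $K\subset X_\RR$ be a non-trivial closed convex cone with
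$K\cap-K=\{0\}$, and let $K'$ be its dual cone. The canonical complexification
of $K$ is the closed set (see \cite[Lemma 6.9]{DR10})
\begin{equation}\label{KC}
 \KC=\{x\in X:\Re\dual{\ell,x}\overline{\dual{\ell',x}}\geq0,\
 \ell,\ell'\in K'\}=\CC\,(K+iK).
\end{equation}
We write $\KCS=\KC\setminus\{0\}$, and $\DD$ for the open unit disk.
For $0<\theta<1$, let $\Gamma_+(\theta)$ be the set of complex matrices
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ such that
$a\bar b$, $a\bar c$, $b\bar d$, $c\bar d$ and $a\bar d+b\bar c$ have positive
real parts and
\[ |ad-bc|\leq\theta\,\Re(a\bar d+b\bar c). \]
Throughout, $\delta=\log\frac{1+\theta}{1-\theta}$. Our hypotheses are those of
\cite[Theorem 2.10]{DR10}.

\begin{Assumption}\label{setup}\mbox{}
\begin{enumerate}
\item The cone $K$ is reproducing, $X_\RR=K-K$. It is of $\kappa$-bounded
sectional aperture: for each plane $V$ there is a real functional $\ell$ of norm
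one with $\|x\|\leq\kappa\dual{\ell,x}$ on $K\cap V$.
\item Non-negative combinations of $\calE\subset K\setminus\{0\}$ are dense in
$K$, and those of $\calM\subset K'\setminus\{0\}$ are weak-$*$ dense in $K'$.
The set $\calE$ is Archimedean: for $x\in K\setminus\{0\}$ there are $t>0$ and
$e\in\calE$ with $x-te\in K$.
\item $A\in L(X)$, and $\big(\dual{m_k,Ae_j}\big)_{j,k=1,2}\in\Gamma_+(\theta)$
for all $e_1,e_2\in\calE$ and $m_1,m_2\in\calM$.
\end{enumerate}
\end{Assumption}

By \cite[Theorem 2.10, Corollary 2.11]{DR10}, such an operator has a spectral
gap, and so has any finite product of such operators. Our main result is the
following.

\begin{Theorem}\label{thm four}
Under Assumption \ref{setup},
\[ \etasp(A)\ \leq\ \eta_2(\theta)\equiv\tanh\delta=\frac{2\theta}{1+\theta^2}. \]
Moreover, there is $C<+\infty$ such that
$\|\lambda^{-n}A^n-P\|\leq C\,\eta_2(\theta)^n$ for $n\geq1$.
\end{Theorem}

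The proof is by contraction, so it also applies to products.

\begin{Corollary}\label{cor}
If $A_1,\dots,A_k$ satisfy Assumption \ref{setup} for the same cone, with
parameters $\theta_1,\dots,\theta_k$, then
$\etasp(A_1\cdots A_k)\leq\eta_2(\theta_1)\cdots\eta_2(\theta_k)$.
\end{Corollary}

Let $\eta_*(\theta)$ be the supremum of $\etasp(A)$ over all spaces, cones and
operators satisfying Assumption \ref{setup}.

\begin{Theorem}\label{thm lower}
For every $\theta\in(0,1)$ we have $\eta_*(\theta)\geq2\theta/(1+\theta)$,
already with $X=\CC^4$. Consequently, the inequality
$\eta_*(\theta)\leq\tanh(k\delta/4)$ holds for all $\theta$ if and only if
$k\geq4$.
\end{Theorem}

For $\theta$ near one, it is this lower bound that has the correct order.

\begin{Theorem}\label{thm weak}
For every $\theta\in(0,1)$,
\[ 10^{-8}\,(1-\theta)\ \leq\ 1-\eta_*(\theta)\ \leq\ \frac{1-\theta}{1+\theta}. \]
\end{Theorem}

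For the standard cone the gap is much larger. It is comparable to the gap
given by the Birkhoff--Hopf rate $\eta_0=\tanh(\delta/4)$.

\begin{Theorem}\label{thm matrix}
Let $A=(a_{ip})\in M_N(\CC)$ be such that
$\left(\begin{smallmatrix}a_{ip}&a_{iq}\\a_{jp}&a_{jq}\end{smallmatrix}\right)
\in\Gamma_+(\theta)$ for all indices. Then
\[ \etasp(A)\leq\frac{6\eta_0}{\sqrt{1+35\eta_0^2}},
 \qquad\mbox{and hence}\qquad
 1-\etasp(A)\geq\frac1{72}\sqrt{1-\theta^2}. \]
\end{Theorem}

\begin{Remarks}\rm\mbox{}
\begin{enumerate}
\item For $\theta=1/2$ the bound of \cite{DR10} is $0.985\ldots$, whereas
$2/3\leq\eta_*(1/2)\leq4/5$.
\item The order in Theorem \ref{thm matrix} is optimal. The matrix
$\left(\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right)$ with
$s=e^{-\delta/2}$ has $\etasp=\eta_0$, and $1-\eta_0\sim\sqrt{1-\theta^2}$ as
$\theta\to1$. By Theorem \ref{thm lower} this order fails for general cones.
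\item The theorem on integral operators \cite[Theorem 3.1]{DR10} is proved by
verifying Assumption \ref{setup}. So Theorems \ref{thm four} and \ref{thm weak}
apply to these operators.
\item We do not determine $\eta_*(\theta)$ exactly for a fixed $\theta$, nor the
best factor for the standard cone alone, nor the best Lipschitz constant in
Dubois' metric. The constants $10^{-8}$ and $1/72$ are not optimized.
\end{enumerate}
\end{Remarks}

\section{Preliminaries}

\noindent\underline{Disks:}
Let $u_1,u_2,f_1,f_2\in\CC$ with $U=2\,\Re u_1\bar u_2>0$. Expanding, one finds
\begin{equation}\label{disk}
 2\,\Re\big[u_1(w-f_1)\overline{u_2(w-f_2)}\,\big]=U\big(|w-c|^2-r^2\big),
\end{equation}
where
\begin{equation}\label{center}
 c=\frac{f_1u_1\bar u_2+f_2u_2\bar u_1}{U},\qquad
 r=\frac{|u_1u_2(f_1-f_2)|}{U}.
\end{equation}
If $f_1\neq f_2$, then (\ref{disk}) is negative on an open disk whose boundary
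passes through $f_1$ and $f_2$. The outer normal at $f_1$ has the direction of
\begin{equation}\label{normal}
 f_1-c=\bar u_1u_2(f_1-f_2)/U .
\end{equation}

\noindent\underline{Exceptional sets:}
The set $\calM$ separates points of $X$, and membership of $K$ or of $\KC$ may
be tested on $\calM$ alone. Call $y\in X$ {\em regular} if the numbers
$u_m=\dual{m,y}$ satisfy $\Re u_m\bar u_{m'}>0$ for all $m,m'\in\calM$. For such
$y$ and for $z\in X$ we put $f_m=\dual{m,z}/u_m$ and, following \cite{Dub09},
\[ E(y,z)=\{w\in\CC:wy-z\notin\KC\}=\bigcup_{f_m\neq f_{m'}}D_{mm'}. \]
Here $D_{mm'}$ is the open disk associated with $u_m,u_{m'},f_m,f_{m'}$. We call
these {\em the disks of} $E(y,z)$. There are none exactly when $z\in\CC y$.
We also write $\Sigma(y,z)=\{f_m:m\in\calM\}$.

\medskip
\noindent\underline{Two forms:}
Fix $m,m'\in\calM$, let $\zeta(x)=(\dual{m,Ax},\dual{m',Ax})$ and define
\[ H(x,x')=\zeta_1(x)\overline{\zeta_2(x')}+\zeta_2(x)\overline{\zeta_1(x')},
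 \qquad
 \omega(x,x')=\zeta_1(x)\zeta_2(x')-\zeta_2(x)\zeta_1(x'). \]
With $H(x)=H(x,x)$ one has the identity
\begin{equation}\label{lagrange}
 H(x)H(x')=|H(x,x')|^2-|\omega(x,x')|^2 .
\end{equation}
Our assumption on $A$ is preserved by non-negative combinations and limits, so
\begin{equation}\label{real pairs}
 |\omega(a,b)|\leq\theta\,\Re H(a,b),\qquad a,b\in K .
\end{equation}

\begin{Lemma}\label{lemma forms}
Let $x=e^{it}(a+ib)\neq0$ with $a,b\in K$ and $t\in\RR$. Then
\[ |\omega(x,\bar x)|\leq\theta|H(x,\bar x)|,\qquad H(x)>0,\qquad
 |\omega(x,a+b)|\leq\theta|H(x,a+b)| . \]
In particular, $Ax$ is regular for every $x\in\KCS$.
\end{Lemma}

\noindent Proof: We may take $t=0$. We have $\omega(x,\bar x)=-2i\omega(a,b)$ and
$\Im H(x,\bar x)=2\,\Re H(a,b)$, so the first inequality follows from
(\ref{real pairs}). By (\ref{lagrange}),
\[ H(x)H(\bar x)\geq(1-\theta^2)|H(x,\bar x)|^2 . \]
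Since also $H(x)+H(\bar x)=2H(a)+2H(b)\geq0$, we get $H(x)\geq0$.

By \cite[Lemma 9.1]{DR10}, $\dual{m,Ax}\neq0$ for all $x\in\KCS$ and $m\in\calM$.
Suppose that $H(x)=0$. Then $H(x,\bar x)=\omega(x,\bar x)=0$, so $\zeta(\bar x)$ is
a multiple of $\zeta(x)$. This gives $H(\bar x)=0$ and $H(a)=H(b)=0$. Take
$e\in\calE$, so that $H(e)>0$. By (\ref{lagrange}) and (\ref{real pairs}),
$H(a,e)=\omega(a,e)=0$, which forces $\zeta(a)=0$. Likewise $\zeta(b)=0$,
contradicting $\zeta(x)\neq0$.

The last inequality follows from (\ref{real pairs}) and the identities
\[ \omega(x,a+b)=(1-i)\,\omega(a,b),\qquad
 \Re\big[(1-i)H(x,a+b)\big]=H(x)+2\,\Re H(a,b). \]
\Halmos

\noindent\underline{From exceptional sets to the spectrum:}
Let $B$ be $A$, or a product as in Corollary \ref{cor}, divided by its leading
eigenvalue. Then $B^n\to P$. Since $K$ spans $X$ and $\KC$ is closed and
invariant, the range of $P$ is spanned by some $h\in K+iK$. For $a\in K$ put
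$y_a=h+(1+i)a\in\KCS$. Then
\begin{equation}\label{start}
 y_a-\tau a\in K+iK\qquad\mbox{for }|\tau|\leq1 .
\end{equation}

\begin{Lemma}\label{lemma spec}
Let $0<\eta<1$. If $\diam\Sigma(B^ny_a,B^na)=O(\eta^n)$ for each $a\in K$, then
$\|B^n-P\|=O(\eta^n)$.
\end{Lemma}

\noindent Proof: Choose $w_n\in\Sigma(B^ny_a,B^na)$ and let
$z_n=B^na-w_nB^ny_a$. Write $B^ny_a=e^{it_n}(a_n+ib_n)$ with $a_n,b_n\in K$. The
sequence $a_n+b_n$ is bounded, and
$|\dual{m,z_n}|\leq C\eta^n\dual{m,a_n+b_n}$ for all $m\in\calM$. Thus
$C\eta^n(a_n+b_n)\pm\Re z_n\in K$, and similarly for $\Im z_n$. The aperture
condition implies $\|x\|\leq\kappa\|x+x'\|$ for $x,x'\in K$. Therefore
$\|z_n\|=O(\eta^n)$.

Now $z_n=s_nB^na-w_nh$ with $s_n=1-(1+i)w_n$. If $s_n\to0$ along a subsequence,
then $z_n\to-h/(1+i)$ along it, which is impossible. So $\liminf|s_n|>0$.
Applying $1-P$ to $z_n$ we obtain $\|B^na-Pa\|=O(\eta^n)$. Since $K$ spans $X$,
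the uniform boundedness principle concludes. \Halmos

\section{Capacity. Proof of Theorem \ref{thm four}}

\begin{Definition}
For $y\in\KCS$ and $z\in X$, call a holomorphic function $p:\DD\to\CC$
{\em admissible} if $p(0)>0$ and $p(\tau)y-\tau z\in\KC$ for all $\tau\in\DD$.
We let $\capa(y,z)$ be the infimum of $p(0)$ over admissible functions.
\end{Definition}

This is an infinitesimal metric of Kobayashi type on the projective line
through $y$ and $z$, close in spirit to the gauge of \cite{Rugh10}.
Admissibility says that $p(\tau)/\tau$ avoids the exceptional set, whence the
name. If $y$ is regular, then
\begin{equation}\label{diam cap}
 \diam\Sigma(y,z)\leq2\,\capa(y,z).
\end{equation}
Indeed, for admissible $p$ the function
$Z=u_m(p-\tau f_m)/\big(u_{m'}(p-\tau f_{m'})\big)$ maps $\DD$ into the right
half-plane. By the Schwarz lemma, $|f_m-f_{m'}|/p(0)=|Z'(0)/Z(0)|\leq2$.

Let $\calS_\theta$ be the set of holomorphic functions $\Phi$ on $\DD$ with
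\begin{equation}\label{S}
 (1-|\tau|^2)\,|\Phi'(\tau)|\leq2\theta\,\Re\Phi(\tau),\qquad\tau\in\DD .
\end{equation}
For a map into the right half-plane, this means that it is $\theta$-Lipschitz
for the hyperbolic metrics. The property is thus invariant under automorphisms
of the disk and of the half-plane. On the other hand, (\ref{S}) shows that
$\calS_\theta$ is a convex cone containing the non-negative constants.

\begin{Lemma}\label{lemma schwarz}
If $x:\DD\to\KCS$ is holomorphic and $m,m'\in\calM$, then
$Z(\tau)=\dual{m,Ax(\tau)}/\dual{m',Ax(\tau)}$ belongs to $\calS_\theta$.
\end{Lemma}

\noindent Proof: By invariance it suffices to check (\ref{S}) at $\tau=0$.
Define $Z^*$ like $Z$, with $\overline{x(\tau)}$ in place of $x(\tau)$. It is
antiholomorphic. By Lemma \ref{lemma forms}, both functions take values in the
open right half-plane, and $|Z-Z^*|\leq\theta|Z+\overline{Z^*}|$.

Let $\chi$ be a M\"obius map of the half-plane onto $\DD$ with $\chi(Z(0))=0$.
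The functions $g=\chi\circ Z$ and $k=\overline{\chi\circ Z^*}$ are holomorphic.
Invariance of the pseudo-hyperbolic distance gives
$|g-\bar k|\leq\theta|1-gk|$. Hence
\[ 1-|g|^2\geq(1-|g|^2)(1-|k|^2)=|1-gk|^2-|g-\bar k|^2
 \geq(1-\theta^2)|1-gk|^2 . \]
On the circle $|\tau|=s<1$, the mean of $|1-gk|^2$ is at least one, because
$g(0)=0$. The mean of $|g|^2$ is at least $s^2|g'(0)|^2$. Letting $s\to1$ we get
$|g'(0)|\leq\theta$. \Halmos

Next consider an exceptional set and a finite subset $I\subset\calM$ on which
$f_m$ is not constant. The union of the closures of the disks $D_{mm'}$,
$m,m'\in I$, is connected. So the component $\Omega_I$ of its complement in the
Riemann sphere which contains $\infty$ is simply connected. We call
$w\in\partial\Omega_I$ {\em smooth} if it lies on only one of the distinct
circles $\partial D_{mm'}$, $m,m'\in I$, and differs from all $f_m$, $m\in I$.
This excludes finitely many points. We write $r(w)$ for the radius of that
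circle.

\begin{Lemma}\label{lemma curvature}
$\displaystyle\int_{\partial\Omega_I}\frac{|dw|}{r(w)}\leq4\pi$.
\end{Lemma}

\noindent Proof: We use the angular parameter familiar from orthoptic curves.
Let $w\in\partial D_{mm'}$ be smooth and put $x_l(w)=u_l(w-f_l)$, $l\in I$.
These numbers have pairwise non-negative scalar products. Moreover, $x_m(w)$ and
$x_{m'}(w)$ are non-zero and orthogonal. So there is a unique
$t(w)\in\RR/2\pi{\mathbb Z}$ such that all $e^{-it(w)}x_l(w)$ lie in the closed
first quadrant, and both sides of the quadrant are occupied. Along a smooth arc,
$t(w)$ is the argument of $x_m(w)$ or of $x_{m'}(w)$. The inscribed angle theorem
gives $|dt|=|dw|/2r(w)$. It remains to see that $t$ is injective.

Suppose that $t(w)=t(w')=t$ with $w\neq w'$. Put $v=e^{-it}(w'-w)$, so that
\[ vu_l=e^{-it}x_l(w')-e^{-it}x_l(w). \]
If $e^{-it}x_l(w)$ is real, then $\Im vu_l\geq0$. If $e^{-it}x_l(w')$ is real,
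then $\Im vu_l\leq0$. Hence the convex hull of the $vu_l$ meets the real axis.
In the same way it meets the imaginary axis. But by regularity any two points of
this hull have a strictly positive scalar product, a contradiction. \Halmos

The two lemmas are combined by averaging over the boundary.

\begin{Proposition}\label{prop cap}
If $y\in\KCS$ and $z\in X$, then
$\capa(Ay,Az)\leq\eta_2(\theta)\,\capa(y,z)$.
\end{Proposition}

\noindent Proof: If $Az=wAy$, then $\epsilon+\tau w$ is admissible for $(Ay,Az)$
for every $\epsilon>0$, and the left hand side is zero. So assume that $Ay$ and
$Az$ are independent. Let $p$ be admissible for $(y,z)$. Put
$x(\tau)=p(\tau)y-\tau z\in\KCS$ and $F(\tau)=p(\tau)/\tau$.

Let $I$ and $\Omega_I$ be as above, for the set $E(Ay,Az)$. Since $Ax(\tau)$ is
regular, $F$ avoids the closures of all the disks. Hence
$F(\DD)\subset\Omega_I$. Let $G(\sigma)=q(\sigma)/\sigma$, with $q(0)>0$, be the
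Riemann map of $\DD$ onto $\Omega_I$. The Schwarz lemma gives
\begin{equation}\label{subord}
 |G^{-1}(F(\tau))|\leq|\tau|,\qquad \eta\equiv q(0)/p(0)\leq1 .
\end{equation}
Since $\partial\Omega_I$ consists of finitely many circular arcs, $q$ is
continuous on $\overline\DD$ and $q'$ belongs to the Hardy space $H^1$
(see \cite{Pom92}). For almost every $\sigma\in\partial\DD$ the point
$G(\sigma)$ is smooth. A smooth point has exactly one preimage, near which $G$
extends conformally by reflection.

Fix such a $\sigma$, with $G(\sigma)$ on the boundary of the disk $D_{mm'}$ of
center $c$ and radius $r$. Computing the outer normal in two ways, we get
\[ -\sigma G'(\sigma)=|G'(\sigma)|\,(G(\sigma)-c)/r . \]
The two M\"obius maps
\[ w\mapsto\frac{\dual{m,A(wy-z)}}{\dual{m',A(wy-z)}}
 \qquad\mbox{and}\qquad
 w\mapsto\frac12+\frac{G(\sigma)-c}{w-G(\sigma)} \]
send the exterior of $D_{mm'}$ onto the right half-plane. So they differ by an
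automorphism of the half-plane. By Lemma \ref{lemma schwarz}, the first map
composed with $\tau\mapsto F(\sigma\tau)$ belongs to $\calS_\theta$. The same then
holds for the second. Multiplying by $|G'(\sigma)|/r$, we find that
\begin{equation}\label{Phi}
 \Phi_\sigma(\tau)=\frac{|G'(\sigma)|}{2r(G(\sigma))}
 +\frac{\sigma G'(\sigma)}{G(\sigma)-F(\sigma\tau)}
\end{equation}
belongs to $\calS_\theta$.

We take the mean over $\sigma\in\partial\DD$. By Lemma \ref{lemma curvature} the
first term has a mean $\mu\leq1$. For fixed $\tau\neq0$ the second term equals
\[ \frac{\sigma q'(\sigma)-q(\sigma)}{q(\sigma)-p(\sigma\tau)/\tau}. \]
The denominator is continuous in $\sigma\in\overline\DD$. It has no zero in $\DD$,
by (\ref{subord}). It has none on $\partial\DD$, where $G(\sigma)\notin\Omega_I$.
So the quotient belongs to $H^1$, and its mean is its value at $\sigma=0$, namely
$\eta\tau/(1-\eta\tau)$.

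The value $\Phi_\sigma(0)$ is the first term of (\ref{Phi}), which is integrable.
As $\Re\Phi_\sigma>0$, a multiple of this value dominates $\Phi_\sigma$ and
$\Phi_\sigma'$ on each compact subset of $\DD$. We may therefore integrate
(\ref{S}). Adding the constant $1-\mu\geq0$, we conclude that
\[ \tau\mapsto\frac1{1-\eta\tau}\quad\mbox{belongs to }\calS_\theta . \]
At the point $\tau=\theta$, inequality (\ref{S}) now reads
$(1-\theta^2)\eta\leq2\theta(1-\eta\theta)$. This is $\eta\leq\eta_2(\theta)$.

Finally, let $I$ increase. All $\partial\Omega_I$ lie in the bounded set
$\CC\setminus F(\DD)$, so the functions $q=q_I$ are uniformly bounded. By Montel's
theorem the net $(q_I)$ has a cluster point $q_\infty$. As $q_I(0)$ increases with
$I$, we have $0<q_\infty(0)\leq\eta_2(\theta)p(0)$. The vector
$q_I(\tau)Ay-\tau Az$ satisfies the inequalities in (\ref{KC}) for
$\ell,\ell'\in I$. Hence $q_\infty$ is admissible for $(Ay,Az)$. \Halmos

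\noindent\underline{Proof of Theorem \ref{thm four} and Corollary \ref{cor}:}
By (\ref{start}), $\capa(y_a,a)\leq1$. Proposition \ref{prop cap} and
(\ref{diam cap}) give $\diam\Sigma(B^ny_a,B^na)\leq2\eta^n$, where $\eta$ is
$\eta_2(\theta)$ or the product of the $\eta_2(\theta_j)$. Now apply
Lemma \ref{lemma spec}. \Halmos

\section{An example. Proof of Theorem \ref{thm lower}}

Fix $0<\gamma<2\theta/(1+\theta)$, so that $\gamma/(2-\gamma)<\theta$. Let
$\epsilon>0$ be small and put $R=\epsilon^{-2}$. In Euclidean $\RR^4$ consider
\[ K=\big\{x:\ |x_3+ix_4|\leq\min\big(x_1,\,x_2,\,\epsilon(x_1+x_2)\big)\big\}. \]
This closed convex cone is proper and has interior points, so the first part of
Assumption \ref{setup} holds. Take $\calE=K\setminus\{0\}$. Let $\calM$ consist of
the functionals which define $K$,
\[ x\mapsto\ell(x)-x_3\cos\phi-x_4\sin\phi,\qquad
 \ell(x)=x_1,\ x_2\ \mbox{or}\ \epsilon(x_1+x_2),\quad\phi\in\RR . \]
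They generate $K'$ by the bipolar theorem. Set
\[ h=(1-iR,\,R-i,\,0,\,0),\qquad z=(0,\,0,\,1,\,-i), \]
\[ v(x)=(1+i\epsilon^3)x_1+(i+\epsilon^3)x_2,\qquad
 Ax=v(x)\,h+\gamma\,(x_3+ix_4)\,z . \]
The operator $A$ has rank two, $Ah=(2+2\epsilon)h$ and $Az=2\gamma z$. Thus
$\etasp(A)=\gamma/(1+\epsilon)$. We show that $A$ satisfies Assumption \ref{setup}
when $\epsilon$ is small.

Take $m_1,m_2\in\calM$ and $e_1,e_2\in\calE$. Put $u_k=\dual{m_k,h}$ and
$f_k=\dual{m_k,z}/u_k$. Put $v_j=v(e_j)$, and let $g_j$ be the value of
$(x_3+ix_4)/v(x)$ at $e_j$. Then
\[ T_{jk}\equiv\dual{m_k,Ae_j}=v_ju_k\,(1+\gamma g_jf_k). \]
Let $U,c,r$ be the quantities in (\ref{disk}) for the data $(u_k,f_k)$, and let
$U',c',r'$ be those for $(v_j,g_j)$. The estimates below are uniform in $m_k$
and $e_j$.

Each $u_k$ is one of $1-iR$, $R-i$ and $\epsilon(1+R)(1-i)$, and $|u_kf_k|=1$. So
$f_k=O(\epsilon)$ and $r\leq(|u_1|+|u_2|)/U$. If $u_1,u_2$ are the first two of
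these values, then $U=4R$. If they are the third and one of the others, then
$U=2\epsilon(1+R)^2$. If they are equal, then $U=2|u_1|^2$. In all cases $U>0$ and
$r\leq\frac12+O(\epsilon)$.

Scale $e_1=x$ and $e_2=x'$ so that $x_1+x_2=x'_1+x'_2=1$. Put
$s=\min(x_1,x_2,\epsilon)$, and define $s'$ likewise. Then
\[ U'/2=(1+\epsilon^6)(x_1x_1'+x_2x_2')+2\epsilon^3(x_1x_2'+x_2x_1')>0, \]
and $x_1x_1'+x_2x_2'\geq s+s'-2ss'\geq(1-\epsilon)(s+s')$. We also have
$1/\sqrt2\leq|v_j|\leq1+\epsilon$, $|v_1g_1|\leq s$ and $|v_2g_2|\leq s'$. Hence
$g_j=O(\epsilon)$ and $r'\leq\frac12+O(\epsilon)$.

Both circles pass within $O(\epsilon)$ of the origin, so $|c|=r+O(\epsilon)$ and
$|c'|=r'+O(\epsilon)$. Expanding with the help of (\ref{disk}) and
(\ref{center}), we obtain $|\det T|=\gamma\,UU'rr'$ and
\begin{eqnarray*}
 2\,\Re(T_{11}\overline T_{22}+T_{12}\overline T_{21})
 &=&UU'\big[1+2\gamma\,\Re cc'+\gamma^2(|c|^2-r^2)(|c'|^2-r'^2)\big]\\
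 &\geq&UU'\big[1-\gamma/2-O(\epsilon)\big].
\end{eqnarray*}
For small $\epsilon$ this is positive, and
\[ \frac{|\det T|}{\Re(T_{11}\overline T_{22}+T_{12}\overline T_{21})}
 \leq\frac{\gamma}{2-\gamma}+O(\epsilon)<\theta . \]
The other four positivity conditions follow from the cases $e_1=e_2$ and
$m_1=m_2$. Thus $T\in\Gamma_+(\theta)$.

Letting $\epsilon\to0$ and then $\gamma\to2\theta/(1+\theta)$ gives the lower bound.
Since $\tanh(k\delta/4)\sim k\theta/2$ as $\theta\to0$, no factor $k<4$ is possible.
Every $k\geq4$ works by Theorem \ref{thm four}. \Halmos

\section{Mean width. Proof of Theorem \ref{thm weak}}

Let $y$ be regular, let $z\notin\CC y$, and suppose that $E=E(y,z)$ is bounded.
For a bounded set $V\subset\CC$ and a direction $\xi$, $|\xi|=1$, write
$s_V(\xi)=\sup_{w\in V}\Re\bar\xi w$. Let $W(y,z)$ be the mean of $s_E$ over all
directions, that is, half the mean width of $E$. Let $\rho$ be the supremum of the
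radii of the disks of $E$. Any two points of $E$ are joined by a chain of at most
three closed disks, so $\diam E\leq6\rho$. With $\Sigma=\Sigma(y,z)\subset\overline E$
we get
\begin{equation}\label{width}
 \tfrac1\pi\,\diam\Sigma\leq W(y,z)\leq3\rho .
\end{equation}
Let $L_\xi=\{w:\Re\bar\xi w=s_E(\xi)\}$ be the supporting line of $E$ in the
direction $\xi$. Its distance to $\Sigma$ is $g(\xi)=s_E(\xi)-s_\Sigma(\xi)$.

\begin{Lemma}\label{lemma directions}
We have $g(\xi)\geq\rho/2400$ for at least two thirds of all directions.
\end{Lemma}

\noindent Proof: Suppose that a disk of $E$ has a boundary point within distance
$d$ of $L_\xi$, at which the outer normal makes an angle of at least $30^\circ$
with $\xi$. Then its radius is at most $d/(1-\cos30^\circ)\leq8d$. We use this
observation three times.

Put $d=\rho/2400$. If the lemma fails, then $g<d$ at three vertices
$\xi_1,\xi_2,\xi_3$ of some regular hexagon of directions. Choose $m_k\in\calM$ so
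that $f_k=f_{m_k}$ is within $d$ of $L_{\xi_k}$, and write $u_k=u_{m_k}$. Two of the
three numbers $u_k^2\xi_k$, say the first two, make an angle of at most $120^\circ$.

If $f_1\neq f_2$, let $\nu_1,\nu_2$ be the outer normals of $D_{m_1m_2}$ at
$f_1,f_2$. By (\ref{normal}), $u_1^2\nu_1$ and $u_2^2\nu_2$ point in opposite
directions. So for $k=1$ or $k=2$ the angle between $\nu_k$ and $\xi_k$ is at least
$30^\circ$, and the disk has radius at most $8d$. In any case $|f_1-f_2|\leq16d$.
Thus $f_1$ is within $17d$ of both $L_{\xi_1}$ and $L_{\xi_2}$.

Every direction makes an angle of at least $30^\circ$ with $\xi_1$ or with $\xi_2$.
So all disks $D_{m_1m}$ have radius at most $136d$. Then all of $\Sigma$ lies within
$289d$ of both lines. Consequently every disk of $E$ has radius at most
$2312d<\rho$, a contradiction. \Halmos

\begin{Lemma}\label{lemma local}
If $D$ is a disk of $E(Ay,Az)$ with radius $r$, then for every $\xi$
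\[ s_E(\xi)-s_D(\xi)\geq\frac{1-\theta^2}{750}\,\min\big(r,g(\xi)\big). \]
\end{Lemma}

\noindent Proof: Subtracting a multiple of $y$ from $z$, we center $D=D_{mm'}$ at
the origin. Put $x_w=wy-z$. This vector belongs to $\KCS$ for $w\in L_\xi$. Let
$w_0=s_E(\xi)\xi$, so that the left hand side above is $|w_0|-r$. Write
$x_{w_0}=e^{it}(a+ib)$ with $a,b\in K$, and put $v=a+b$.

Let $\zeta$ and $H$ be associated with $m,m'$. By (\ref{disk}),
$H(x_w)=U(|w|^2-r^2)$. This means that $H(y)=U$, $H(y,z)=0$ and $H(z)=-Ur^2$.
Write $\zeta(v)=\alpha\zeta(y)+\alpha'\zeta(z)$. Since $H(v)>0$, we have
$r|\alpha'|<|\alpha|$. With $Q=-r^2\bar\alpha'/\bar\alpha\in D$ we find
\[ H(x_w,v)=U\bar\alpha\,(w-Q),\qquad H(v)=U|\alpha|^2(1-|Q|^2/r^2). \]
Let $\beta=|w_0-Q|\geq r-|Q|$. For $r\leq|w|\leq2r$ it follows that
\begin{equation}\label{Sw}
 S(w)\equiv\frac{H(x_w)H(v)}{|H(x_w,v)|^2}
 =\frac{(|w|^2-r^2)(r^2-|Q|^2)}{r^2|w-Q|^2}
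 \leq\frac{6\beta\,(|w|-r)}{|w-Q|^2}.
\end{equation}
By Lemma \ref{lemma forms} and (\ref{lagrange}), $S(w_0)\geq1-\theta^2$. So either
$|w_0|-r\geq r$ or $|w_0|-r\geq(1-\theta^2)\beta/6$. It remains to show that
$\beta>\min(r,g(\xi))/125$.

Suppose not, and put $w_\pm=w_0\pm25i\beta\xi\in L_\xi$. We have
$24\beta\leq|w_\pm-Q|\leq26\beta$ and $|w_\pm|-r\leq|w_\pm-Q|$. So (\ref{Sw})
applies and gives $S(w_\pm)\leq1/4$.

For $l\in\calM$ we have $|w_0-f_l|\geq125\beta$. Hence the argument of
$\dual{l,x_w}=u_l(w-f_l)$ changes by at most $\arcsin\frac15<12^\circ$ when $w$ goes
from $w_0$ to $w_\pm$. Choose the arguments at $w_0$ in an interval of length
$90^\circ$, continue them to $w_\pm$, and let $t_\pm$ be their infimum there. Then
$|t_+-t_-|\leq24^\circ$. As $x_{w_\pm}\in\KC$, we also have
$x_{w_\pm}\in e^{it_\pm}(K+iK)$.

It follows that $H(x_{w_\pm}+se^{i(t_\pm+\phi)}v)\geq0$ for $s\geq0$ and
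$0\leq\phi\leq90^\circ$. Minimizing over $s$, we see that the argument $\psi_\pm$ of
$e^{-it_\pm}\bar\alpha(w_\pm-Q)$ satisfies
\[ \cos(\psi_\pm-\phi)\geq-\sqrt{S(w_\pm)}\geq-\tfrac12,
 \qquad0\leq\phi\leq90^\circ. \]
Thus $\psi_\pm$ is within $75^\circ$ of $45^\circ$. The angle between $w_+-Q$ and
$w_--Q$ is therefore at most $150^\circ+24^\circ$. But by construction this angle is
at least $180^\circ-2\arcsin\frac1{25}>175^\circ$. \Halmos

\noindent\underline{Proof of Theorem \ref{thm weak}:}
The upper bound is Theorem \ref{thm lower}. For the lower bound, suppose that
$E'=E(Ay,Az)\subset E$ is non-empty. Let $g'$ and $W'\leq W=W(y,z)$ be the quantities
attached to $E'$. Each disk $D$ of $E'$ has a point of $\Sigma'=\Sigma(Ay,Az)$ on its
boundary, so its diameter is at least $s_D(\xi)-s_{\Sigma'}(\xi)$. Applying
Lemma \ref{lemma local} to disks for which $s_D(\xi)$ approaches $s_{E'}(\xi)$, we get
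\[ s_E(\xi)-s_{E'}(\xi)\geq\frac{1-\theta^2}{750}\min\big(g'(\xi)/2,\,g(\xi)\big). \]
By Lemma \ref{lemma directions} and (\ref{width}), both $g$ and $g'$ are at least
$W'/7200$ on one third of all directions. Integrating over $\xi$,
\[ W-W'\geq\frac{(1-\theta^2)\,W'}{3\cdot750\cdot14400}
 \geq3\cdot10^{-8}(1-\theta)\,W' . \]
Hence $W'\leq\eta W$ with $\eta=1-10^{-8}(1-\theta)$.

By (\ref{start}), $E(By_a,Ba)\subset\DD$. Iterating and using (\ref{width}), we obtain
$\diam\Sigma(B^ny_a,B^na)=O(\eta^n)$. (If an exceptional set becomes empty, this
diameter is zero from then on.) Lemma \ref{lemma spec} concludes. \Halmos

\section{Area. Proof of Theorem \ref{thm matrix} (for matrices)}

Here $K=\RR_+^N$, and $\calE$, $\calM$ are the canonical bases. The regular vectors
form the interior of $\KC$. We use the same cone for row vectors, and we need the
following facts from \cite[Section 3]{Dub09} (see also
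\cite[Lemmas 6.5, 6.6, 6.8 and Appendix A]{DR10}).
\begin{enumerate}
\item[(a)] If $v\in\KCS$ and $x$ is regular, then $\dual{v,x}\neq0$. Also $vA$ is
regular.
\item[(b)] Fix columns $p,q$ and a set $I$ of four rows. The ratios $(vA)_p/(vA)_q$,
for $v\in\KCS$ supported in $I$, lie in a union of six closed disks (or points), one
for each pair of rows. Each lies in the right half-plane and has diameter at most
$\delta$ for the metric $|dw|/\Re w$.
\end{enumerate}

For disjoint sets in the plane we use the M\"obius invariant quantity
\[ \calL(V,V')=\frac1{\pi^2}\int_V\int_{V'}\frac{d^2w\;d^2w'}{|w-w'|^4}. \]
Integration gives $\calL(\rho\DD,\CC\setminus\DD)=\rho^2/(1-\rho^2)$. So the left
half-plane and a disk as in (b) have $\calL\leq\eta_0^2/(1-\eta_0^2)$. If
$E'\subset E$ are bounded open sets with $\Area E'=\rho^2\Area E>0$, then
\begin{equation}\label{riesz}
 \calL(E',\CC\setminus E)\geq\frac{\rho^2}{1-\rho^2}.
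\end{equation}
To see this, replace the kernel by $\min(n,|w-w'|^{-4})$. Write the integral over
$E'\times(\CC\setminus E)$ as the one over $E'\times\CC$ minus the one over
$E'\times E$. The former depends only on $\Area E'$. The latter is largest for
concentric disks, by the Riesz rearrangement inequality \cite[Theorem 3.7]{LL01}.
Then let $n\to\infty$.

We may assume $\etasp(A)>0$ and normalize $A$ so that $Ah=h$ and $Az=\gamma z$,
where $h$ is regular, $z\neq0$ and $|\gamma|=\etasp(A)$. By a {\em test pair} we mean
two row vectors $v,y$ which vanish outside a non-empty index set $I$ and satisfy
$\Re v_p\bar v_q>0$ for $p,q\in I$. We call $I$ the support. Put
\[ C(v,y)=\frac{d}{d\tau}\,\frac{\dual{y,h+\tau z}}{\dual{v,h+\tau z}}\Big|_{\tau=0},
 \qquad E(v,y)=\{w:wv-y\notin\KC\}. \]
Fix $\epsilon>0$ such that $h+\tau z$ is regular for $|\tau|<\epsilon$. If
$C(v,y)\neq0$, the quotient above is a M\"obius function of $\tau$. By (a) it maps
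$\epsilon\DD$ into $E(v,y)$. Therefore
\begin{equation}\label{area C}
 \Area E(v,y)\geq\pi\epsilon^2|C(v,y)|^2 .
\end{equation}

The advantage of the standard cone is that supports can be reduced, much as in
Carath\'eodory's theorem on convex hulls.

\begin{Lemma}\label{lemma four points}
Let $(v,y)$ be a test pair with full support. There are weights $t_p\geq0$, at most
four of them non-zero, such that the test pair $v'_p=t_pv_p$, $y'_p=t_py_p$ satisfies
$|C(v',y')|\geq|C(v,y)|$.
\end{Lemma}

\noindent Proof: We have $C(v',y')=\det M/M_{11}^2$, where
\[ M=M(t)=\sum_pt_p\begin{pmatrix}v_ph_p&v_pz_p\\y_ph_p&y_pz_p\end{pmatrix}. \]
By (a), $M_{11}\neq0$ for $t\neq0$. The modulus of $\det M/M_{11}^2$ is homogeneous of
degree zero in $t$, so it attains its maximum. Take a maximizer with minimal support
$I$. The map $t\mapsto M(t)$ is injective on $\RR^I$, since otherwise we could reduce
the support by moving along its kernel.

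Suppose that $|I|\geq5$. Then the real subspace $M(\RR^I)\subset\CC^4$ contains a
complex line $\CC M'$. The set of $\tau$ with $M+\tau M'\in M(\RR_+^I)$ is a closed
convex neighborhood of $0$, different from $\CC$. By the maximum principle, our rational
function is constant along $M+\tau M'$. A boundary point of this neighborhood with
$M+\tau M'\neq0$ then gives a maximizer of smaller support, a contradiction. \Halmos

Now let $(v,y)$ be a test pair supported on at most four indices, with $C(v,y)\neq0$.
Such pairs exist, even with two indices, because $z\notin\CC h$. We have
$C(vA,yA)=\gamma\,C(v,y)$. Applying Lemma \ref{lemma four points} to $(vA,yA)$, we obtain
a pair $(v',y')$ of the same kind as $(v,y)$ with
\[ |C(v',y')|\geq|\gamma|\,|C(v,y)|,\qquad E'\equiv E(v',y')\subset E\equiv E(v,y). \]
The set $E'$ is a union of at most six disks $D_{pq}$. The M\"obius map
\[ w\mapsto\big((wv-y)A\big)_p\big/\big((wv-y)A\big)_q \]
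sends $D_{pq}$ onto the left half-plane. It sends $\CC\setminus E$ into the union of at
most six disks as in (b). Since $\calL$ is invariant and subadditive in each argument,
(\ref{riesz}) shows that $\rho^2=\Area E'/\Area E$ satisfies
\[ \frac{\rho^2}{1-\rho^2}\leq\frac{36\,\eta_0^2}{1-\eta_0^2},
 \qquad\mbox{that is,}\qquad\rho^2\leq\frac{36\,\eta_0^2}{1+35\,\eta_0^2}. \]
We iterate this construction. At each step $|C|^2$ is multiplied by at least
$|\gamma|^2$, and the area by at most $36\eta_0^2/(1+35\eta_0^2)$. In view of
(\ref{area C}), the first factor cannot exceed the second. This is the first claim.
The second follows from
\[ 2(1-|\gamma|)\geq1-|\gamma|^2\geq\frac{1-\eta_0^2}{36}
 \geq\frac{\sqrt{1-\theta^2}}{36}. \]
\Halmos

\end{document}
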